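\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Scaling limits of self-conformal measures via backward martingales}
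\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a, and Wu that quasi-Bernoulli measures on self-conformal sets in $\R$, and on self-similar sets in $\R^d$, are uniformly scaling and generate ergodic fractal distributions, whatever the overlaps. The limiting scenery is obtained from the backward martingale convergence theorem, without entropy or dimension theory. The proof also removes the subsequence and the averaging over rotations from their results on conformal systems in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

One way to describe the fine structure of a measure is to zoom in at a typical point and record how often each picture occurs. Let $B(x,r)$ be the closed Euclidean ball and write $B=B(0,1)$. The \emph{magnification} of a Radon measure $\mu$ on $\R^d$ at $x\in\spt\mu$ by $e^t$ is defined by
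\begin{equation*}
  \mu_{x,t}(A)=\frac{\mu(x+e^{-t}A)}{\mu(B(x,e^{-t}))},\qquad A\subseteq B,
\end{equation*}
and the path $t\mapsto\mu_{x,t}$ is the \emph{scenery} at $x$. Weak$^*$ accumulation points of
\begin{equation*}
  \langle\mu\rangle_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\dd t
\end{equation*}
as $T\to\infty$ are the \emph{tangent distributions} at $x$. If $\langle\mu\rangle_{x,T}\to P$, then $\mu$ \emph{generates $P$ at $x$}. If this happens with the same $P$ at $\mu$-almost every $x$, then $\mu$ is \emph{uniformly scaling} and \emph{generates} $P$.

Uniform scaling was introduced by Gavish \cite{Gavish}, who verified it for self-similar measures under the open set condition, and its general theory is due to Hochman \cite{Hochman}. Hochman and Shmerkin \cite{HS} treated self-conformal measures on the line under the open set condition, and Py\"or\"al\"a \cite{Pyorala} treated self-similar measures under the weak separation condition. B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a, and Wu \cite{BKPW} then showed that no separation is needed, and applied this to normal numbers and to convolutions. The purpose of this note is to give a simpler proof of their theorem.

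To state it, call a map on a bounded open convex subset of $\R^d$ \emph{conformal} if it is injective and has a H\"older continuous derivative whose values are non-zero multiples of orthogonal matrices. A \emph{conformal iterated function system} is a finite family $\Phi=(f_i)_{i\in\Lambda}$ of conformal maps $f_i\colon U\to U$ with $\sup_{i,x}\|Df_i|_x\|<1$. Its attractor is the non-empty compact set $K\subset U$ with $K=\bigcup_if_i(K)$. A measure $\mu$ on $K$ is \emph{quasi-Bernoulli} if it is the image, under the canonical projection $\Pi$ of \S\ref{sec:symbolic}, of a probability measure $\bar\mu$ on $\Lambda^\N$ such that
\begin{equation}\label{eq:qb}
  C^{-1}\bar\mu([\iii])\bar\mu([\jjj])\le\bar\mu([\iii\jjj])\le C\bar\mu([\iii])\bar\mu([\jjj])
\end{equation}
for some $C\ge1$ and all finite words $\iii,\jjj$. Self-conformal measures are the case $C=1$. Ergodic fractal distributions are defined in \S\ref{sec:tangent}.

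\begin{theorem}[{\cite[Theorem 1.1]{BKPW}}]\label{thm:main}
  Suppose that $\Phi$ is a conformal iterated function system on $\R^d$, and that either $d=1$ or the maps of $\Phi$ are similarities. Then every quasi-Bernoulli measure on the attractor of $\Phi$ is uniformly scaling, and the distribution it generates is an ergodic fractal distribution.
\end{theorem}

For non-linear systems with $d\ge2$ the conclusion can fail, as the example of arc length on a semicircle shows \cite{FP15}. There the sceneries at different points differ by a rotation. This is the only obstruction, and a single change of coordinates removes it.

\begin{theorem}\label{thm:general}
  Let $\mu$ be a quasi-Bernoulli measure on the attractor $K$ of a conformal iterated function system on $\R^d$. There are an ergodic fractal distribution $P$ and a conformal map $h$, defined on a neighbourhood of $K$, such that
  \begin{enumerate}
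    \item\label{it:one} $h_*\mu$ is uniformly scaling and generates $P$,
    \item\label{it:two} $\mu$ generates $(O_x^{-1})_*P$ at $\mu$-almost every $x$, where $O_x=\|Dh|_x\|^{-1}Dh|_x$.
  \end{enumerate}
\end{theorem}

Part \eqref{it:one} was proved along a subsequence of times in \cite[Theorem 1.3]{BKPW}. Part \eqref{it:two} sharpens \cite[Theorem 1.2]{BKPW}, where tangent distributions are shown to be averages of rotations of $P$. We use only the first inequality in \eqref{eq:qb}.

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{BKPW}; see \cite{Pyorala25} for a later use of the method. It starts from Hochman's structure theory, by which typical tangent measures of $\mu$ are uniformly scaling. It represents these as mixtures of conformal images of $\mu$, and carries the property back to $\mu$ using exact dimensionality, an entropy estimate, and a comparison of dyadic cubes with balls. Our proof needs none of these steps. We show that, for any ergodic stationary sequence $(b_j)_{j\in\Z}$ of bounded vectors, the conditional law of $\sum_{j\ge1}e^{-j}b_j$ given the past is uniformly scaling. The reason is that a window around this random point, if its centre is displaced by independent noise, can be read as a conditional distribution, and zooming out along the past then gives a backward martingale. A compactness argument shows that one such conditional law dominates a conformal image of $\mu$, and the theorems follow.

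The closest precedent for this plan is Hochman's description of the scenery flow of a $\times m$-invariant measure as a factor of a suspension over the natural extension \cite{Hochman12}. See also Fraser and Pollicott \cite{FP17} for shift spaces, and Algom, Baker, and Shmerkin \cite{ABS} for random self-similar measures with strong separation. In those settings a typical point determines its digits; Lemma \ref{lem:martingale} is what allows us to do without this. The limit in that lemma is analogous to a leafwise measure \cite{Lindenstrauss}, and conditioning on an observation with Gaussian noise is familiar from stochastic localization \cite{EM}. The passage to time averages is Maker's argument \cite{Maker}, which Feng and Hu \cite{FH} used to prove exact dimensionality in the presence of overlaps. The compactness step follows Furstenberg's construction of CP-chains \cite{Furstenberg}, applied to rescaled maps of the kind studied by Bedford and Fisher \cite{BF}.

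Notation and two standard lemmas are collected in \S\ref{sec:prelim}, and the theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\PP(X)$ for the Borel probability measures on $X$ with the weak$^*$ topology, $f_*\nu$ for the push-forward, and $T_x(y)=y-x$. The notation $\nu\propto\nu'$ means that $\nu$ is a positive multiple of $\nu'$. Radon measures on $\R^d$ converge \emph{vaguely} if the integrals of all compactly supported continuous functions converge. Only textbook results are used without proof. The main ones are Birkhoff's theorem, the ergodic decomposition, the Lebesgue--Besicovitch differentiation theorem, and the backward martingale theorem: if $\GG_0\supseteq\GG_1\supseteq\cdots$ and $Y$ is integrable, then $\mathbb E(Y\mid\GG_k)\to\mathbb E(Y\mid\bigcap_j\GG_j)$ almost surely.

\subsection{Symbolic space}\label{sec:symbolic}

Let $\Lambda^*$ be the set of finite words, including the empty one. For $\www=w_1\cdots w_n$, write $|\www|=n$ and $f_\www=f_{w_1}\circ\cdots\circ f_{w_n}$, and let $[\www]\subseteq\Lambda^\N$ be the set of sequences beginning with $\www$. The left shift on any sequence space is denoted by $\sigma$. Fix $x_0\in K$, and put
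\begin{equation*}
  \Pi(i_1i_2\cdots)=\lim_{n\to\infty}f_{i_1\cdots i_n}(x_0),\qquad r_\www=\|Df_\www|_{x_0}\|.
\end{equation*}
Fix also an open convex set $V$ with $K\subset V\subset\overline V\subset U$. The following is a form of the bounded distortion property.

\begin{lemma}\label{lem:distortion}
  There is $0<c<1$ such that $r_{\www i}\ge cr_\www$ for all $\www\in\Lambda^*$ and $i\in\Lambda$. The closure $\HH$ in $\mathcal C^1(\overline V)$ of the family
  \begin{equation*}
    \{s(f_\www-f_\www(x_0)):\www\in\Lambda^*\text{ and }c\le sr_\www\le1\}
  \end{equation*}
  is compact, and every $h\in\HH$ is conformal on $V$.
\end{lemma}

\begin{proof}
  Let $\theta=\sup_{i,x}\|Df_i|_x\|$ and let $\alpha>0$ be a H\"older exponent for all the $Df_i$. As $f_\www(\overline V)$ is within distance $\theta^{|\www|}\diam V$ of $K$, all these sets lie in one compact subset of $U$, on which the $(Df_i)^{-1}$ are bounded. Fix $x,y\in\overline V$ and put $M_\www=(Df_\www|_x)^{-1}Df_\www|_y$. By the chain rule, $M_{i\www}M_\www^{-1}$ is the conjugate by $Df_\www|_x$ of
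  \begin{equation*}
    (Df_i|_{f_\www(x)})^{-1}Df_i|_{f_\www(y)}=I+O(\theta^{\alpha|\www|}|x-y|^\alpha).
  \end{equation*}
  Conjugation by a multiple of an orthogonal matrix preserves norms, so multiplying these estimates gives $M_\www=I+O(|x-y|^\alpha)$ uniformly in $\www$. Hence the maps $r_\www^{-1}Df_\www$ are uniformly H\"older on $\overline V$, and their norms are uniformly bounded away from $0$ and $\infty$. This gives $c$, because $r_{\www i}=\|Df_\www|_{f_i(x_0)}\|r_i$. It also gives compactness, by the Arzel\`a--Ascoli theorem, and the required properties of $Dh$. Finally, if $h(x)=h(y)$ for distinct $x,y\in V$, then by the inverse function theorem every map $\mathcal C^1$-close to $h$ takes this value both near $x$ and near $y$. This is impossible, since $h$ is a limit of injective maps.
\end{proof}

\subsection{Tangent distributions}\label{sec:tangent}

Let $\MM$ be the set of Radon measures on $\R^d$ whose support contains the origin, and write $S_t\nu=\nu_{0,t}$. Then $S_sS_t=S_{s+t}$ for $s,t\ge0$, and for $\nu\in\MM$,
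\begin{equation}\label{eq:continuity}
  \nu_k\to\nu\text{ vaguely and }\nu(\partial B(0,e^{-t}))=0\quad\Rightarrow\quad S_t\nu_k\to S_t\nu.
\end{equation}
For a given $\nu$, the condition on the sphere excludes only countably many $t$.

A probability measure $P$ on $\PP(B)\cap\MM$ is a \emph{fractal distribution} if it is invariant under $(S_t)_{t\ge0}$ and has the \emph{quasi-Palm property}: whenever $\mathcal A$ is a Borel set with $P(\mathcal A)=1$ and $t\ge0$, we have $\nu_{x,t}\in\mathcal A$ for $P$-almost every $\nu$ and $\nu$-almost every $x$ with $B(x,e^{-t})\subseteq B$. It is an \emph{ergodic fractal distribution} if it is moreover ergodic for $(S_t)_{t\ge0}$. Orthogonal maps act on measures, hence on distributions, and they clearly preserve this class. We shall check the quasi-Palm property by hand. One could instead quote \cite[Theorem 1.7]{Hochman}, by which every distribution generated by a Radon measure is a fractal distribution.

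The next lemma is well known; compare \cite[Propositions 1.9 and 3.8]{Hochman}.

\begin{lemma}\label{lem:transfer}
  Let $\lambda$ be a finite measure on $\R^d$ and $P$ a fractal distribution.
  \begin{enumerate}
    \item\label{it:ac} If $\lambda$ generates $P$, then so does every non-zero finite measure $\nu\ll\lambda$.
    \item\label{it:diffeo} Let $g$ be a diffeomorphism defined on an open set containing $\spt\lambda$. If $\lambda$ generates $P$ at $x$ and $Dg|_x=rO$ with $r>0$ and $O$ orthogonal, then $g_*\lambda$ generates $O_*P$ at $g(x)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{it:ac} By the Lebesgue--Besicovitch theorem, $\nu$-almost every $x$ is a Lebesgue point at which $\mathrm d\nu/\mathrm d\lambda$ is positive. At such a point $\nu_{x,t}-\lambda_{x,t}\to0$ in total variation.

  \eqref{it:diffeo} A similarity only rotates the scenery and shifts its time parameter, so we may assume that $x=g(x)=0$ and $Dg|_0=I$. Then $g_t(y)=e^tg(e^{-t}y)$ tends to the identity uniformly on $B$, and for large $t$,
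  \begin{equation*}
    (g_*\lambda)_{0,t+1}=S_1(g_t)_*\lambda_{0,t}.
  \end{equation*}
  The pairs $(\lambda_{0,t},g_t)$ equidistribute for $P\times\delta_{\id}$ in $\PP(B)\times\mathcal C(B,\R^d)$. The probability $P(\{\nu:\nu(\partial B(0,e^{-s}))>0\})$ does not depend on $s\ge0$, by invariance, and so it is zero, by Fubini's theorem. Thus, by \eqref{eq:continuity}, the map $(\nu,u)\mapsto S_1u_*\nu$ is continuous at $P\times\delta_{\id}$-almost every point. By the continuous mapping theorem, $(g_*\lambda)_{0,t+1}$ equidistributes for $(S_1)_*P=P$.
\end{proof}

\section{Quasi-Bernoulli measures are uniformly scaling}\label{sec:proof}

We begin with a setting in which there is no iterated function system. Let $E$ be a compact metric space, $b\colon E\to\R^d$ a continuous map, and $m$ a $\sigma$-invariant probability measure on $\Omega=E^\Z$. Let $\FF_k$ be the $\sigma$-algebra generated by the coordinates $\omega_j$ with $j\le k$. Define
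\begin{equation*}
  \xi(\omega)=\sum_{j=1}^\infty e^{-j}b(\omega_j),
\end{equation*}
and let $\lambda^\omega$ be the conditional law of $\xi$ given $\FF_0$. By invariance, $\lambda^{\sigma^k\omega}$ is the conditional law of $\xi_k=\xi\circ\sigma^k$ given $\FF_k$. We will repeatedly use the fact that a random vector almost surely lies in the support of its conditional law.

For $k\ge0$, let $\eta_k^\omega\in\MM$ be the image of $\lambda^{\sigma^{-k}\omega}$ under the map $y\mapsto e^k(y-\xi_{-k}(\omega))$, normalized so that the function $\psi(y)=\max\{1-|y|,0\}$ has integral $1$. Increasing $k$ amounts to zooming out along the past, and overlaps may bring new mass into the unit ball at every step. The key point is that the normalized measures settle down nevertheless.

\begin{lemma}\label{lem:martingale}
  For $m$-almost every $\omega$, the measures $\eta_k^\omega$ converge vaguely to some $\eta^\omega\in\MM$. Furthermore, if a Borel set $\mathcal B\subseteq\MM$ is closed under multiplication by positive constants and contains $\eta^\omega$ almost surely, then almost surely $(T_y)_*\eta^\omega\in\mathcal B$ for $\eta^\omega$-almost every $y$.
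\end{lemma}

\begin{proof}
  Let $Z$ be a standard Gaussian vector in $\R^d$, independent of $\omega$, and let $\gamma$ be its density. Put
  \begin{equation*}
    W_k=e^k\xi_{-k}-Z,
  \end{equation*}
  and let $\GG_k$ be the $\sigma$-algebra generated by $\FF_{-k}$ and $W_k$. Since $W_{k+1}=W_k+e^kb(\omega_{-k})$, we have $\GG_{k+1}\subseteq\GG_k$. Let $\kappa_k$ and $\kappa$ be the conditional laws of $Z$ given $\GG_k$ and $\bigcap_j\GG_j$, respectively. The backward martingale theorem, applied to $\varphi(Z)$ for $\varphi$ in a countable dense subset of $\mathcal C_0(\R^d)$, shows that $\kappa_k\to\kappa$ vaguely almost surely.

  Let us compute $\kappa_k$. Write $Y=e^k\xi_{-k}$ and let $\rho$ be its conditional law given $\FF_{-k}$, so that $\eta_k^\omega\propto(T_Y)_*\rho$. Given $\FF_{-k}$, the pair $(Y,W_k)$ has law $\gamma(y-w)\dd\rho(y)\dd w$. Given $\GG_k$, the law of $Y$ is therefore proportional to $\gamma(y-W_k)\dd\rho(y)$. As $Z=Y-W_k$, this means that $\gamma^{-1}\kappa_k\propto(T_{W_k})_*\rho$, where $\gamma^{-1}=1/\gamma$. Translating by $Z$, we obtain
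  \begin{equation*}
    \eta_k^\omega\propto(T_Z)_*(\gamma^{-1}\kappa_k).
  \end{equation*}
  The right-hand side converges vaguely to $(T_Z)_*(\gamma^{-1}\kappa)$. Since $Z\in\spt\kappa$, this limit belongs to $\MM$ and gives $\psi$ a positive integral. Hence, almost surely, $\eta_k^\omega$ converges to a measure
  \begin{equation}\label{eq:eta}
    \eta^\omega\propto(T_Z)_*(\gamma^{-1}\kappa).
  \end{equation}
  The sequence $\eta_k^\omega$ does not depend on $Z$, so the first claim follows from Fubini's theorem.

  If $\mathcal B$ is as in the statement, then $(T_Z)_*(\gamma^{-1}\kappa)\in\mathcal B$ almost surely. Conditioning on $\bigcap_j\GG_j$ shows that almost surely $(T_z)_*(\gamma^{-1}\kappa)\in\mathcal B$ for $\kappa$-almost every $z$. By \eqref{eq:eta}, this is the second claim, with $y=z-Z$.
\end{proof}

\begin{proposition}\label{prop:stationary}
  If $m$ is ergodic, then there is an ergodic fractal distribution $P$ such that $\lambda^\omega$ is uniformly scaling and generates $P$ for $m$-almost every $\omega$.
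\end{proposition}

\begin{proof}
  By definition, $\eta_{k+1}^{\sigma\omega}$ is proportional to the image of $\eta_k^\omega$ under $y\mapsto ey$. Letting $k\to\infty$, we see that almost surely $S_t\eta^{\sigma\omega}=S_{t+1}\eta^\omega$ for all $t\ge0$. Thus $(\omega,t)\mapsto S_t\eta^\omega$ is a factor map from the suspension of $(\Omega,m,\sigma)$ of height one, and the distribution
  \begin{equation*}
    P=\int_\Omega\int_0^1\delta_{S_t\eta^\omega}\dd t\dd m(\omega)
  \end{equation*}
  is invariant and ergodic under $(S_t)_{t\ge0}$.

  To check the quasi-Palm property, let $P(\mathcal A)=1$ and $t\ge0$. By invariance, the set
  \begin{equation*}
    \mathcal B=\{\nu\in\MM:S_s\nu\in\mathcal A\text{ for almost every }s\ge0\}
  \end{equation*}
  contains $\eta^\omega$ almost surely. Lemma \ref{lem:martingale} and Fubini's theorem show that, for almost every $(\omega,s)\in\Omega\times[0,1]$, we have $(\eta^\omega)_{y,s+t}\in\mathcal A$ for $\eta^\omega$-almost every $y$. This is what is required, as $(S_s\eta^\omega)_{x,t}=(\eta^\omega)_{e^{-s}x,s+t}$ whenever $B(x,e^{-t})\subseteq B$.

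  It remains to show that $P$ is generated. Given a continuous $F\colon\PP(B)\to\R$, put
  \begin{equation*}
    F_k(\omega)=\int_0^1F(S_t\eta_k^\omega)\dd t,\qquad F_\infty(\omega)=\int_0^1F(S_t\eta^\omega)\dd t.
  \end{equation*}
  These functions are uniformly bounded, and $F_k\to F_\infty$ almost surely by Lemma \ref{lem:martingale} and \eqref{eq:continuity}. Since $S_t\eta_k^{\sigma^k\omega}=(\lambda^\omega)_{\xi(\omega),k+t}$, we have
  \begin{equation}\label{eq:average}
    \frac1n\int_0^nF\bigl((\lambda^\omega)_{\xi(\omega),t}\bigr)\dd t=\frac1n\sum_{k=0}^{n-1}F_k(\sigma^k\omega).
  \end{equation}
  Let $\Delta_N=\sup_{k\ge N}|F_k-F_\infty|$. By Birkhoff's theorem for $F_\infty$ and $\Delta_N$, almost surely every limit point of \eqref{eq:average} is within $\int\Delta_N\dd m$ of $\int F_\infty\dd m=\int F\dd P$. As $\int\Delta_N\dd m\to0$, the averages \eqref{eq:average} converge to $\int F\dd P$. Letting $F$ range over a countable dense set, we conclude that almost surely $\lambda^\omega$ generates $P$ at $\xi(\omega)$. Given $\FF_0$, the point $\xi$ has law $\lambda^\omega$. So almost every $\lambda^\omega$ generates $P$ at $\lambda^\omega$-almost every point.
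\end{proof}

We now return to $\Phi$ and $\mu=\Pi_*\bar\mu$. The following lemma places $\mu$ in the above setting. Unequal contraction ratios, rotations, and non-linearity are all absorbed into the alphabet $E$.

\begin{lemma}\label{lem:model}
  One can choose $E$, $b$, and an ergodic $m$ so that, for $m$-almost every $\omega$, there is $h^\omega\in\HH$ with $\lambda^\omega\ge C^{-1}h^\omega_*\mu$.
\end{lemma}

\begin{proof}
  For $\iii\in\Lambda^\N$ and $k\ge0$, let $\www_k$ be the shortest prefix of $\iii$ with $r_{\www_k}\le e^{-k}$. Then $\www_k$ is a prefix of $\www_{k+1}$, and $c\le e^kr_{\www_k}\le1$ by Lemma \ref{lem:distortion}. Define
  \begin{equation*}
    x_k=f_{\www_k}(x_0),\qquad h_k=e^k(f_{\www_k}-x_k)\in\HH,\qquad b_{k+1}=e^{k+1}(x_{k+1}-x_k).
  \end{equation*}
  Since $e^{-1}b_{k+1}\in h_k(K)$ and $\HH$ is compact, the vectors $b_k$ lie in a ball $B(0,R)$ independent of $\iii$ and $k$. Take $E=B(0,R)\times\HH$, let $b$ be the projection onto the first factor, and let $h^\omega$ be the second component of $\omega_0$. Let $\Theta(\iii)\in\Omega$ have $k$th coordinate $(b_k,h_k)$ for $k\ge1$, and a fixed element of $E$ at all other coordinates. As $x_k\to\Pi(\iii)$, the series defining $\xi$ telescopes to give
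  \begin{equation}\label{eq:telescope}
    \xi(\sigma^k\Theta(\iii))=e^k(\Pi(\iii)-x_k)=h_k(\Pi(\sigma^{|\www_k|}\iii)).
  \end{equation}

  Fix $k\ge1$. The possible values $\www$ of $\www_k$ partition $\Lambda^\N$ into cylinders $[\www]$, on each of which the coordinates of $\Theta$ of index at most $k$ are constant. By \eqref{eq:qb}, the image of $\bar\mu|_{[\www]}$ under $\sigma^{|\www|}$ is at least $C^{-1}\bar\mu([\www])\bar\mu$. Summing over $\www$ and using \eqref{eq:telescope}, we find that the measure $m_k=(\sigma^k\circ\Theta)_*\bar\mu$ satisfies
  \begin{equation}\label{eq:closed}
    \int G(\omega)\Bigl(\varphi(\xi(\omega))-C^{-1}\int\varphi\circ h^\omega\dd\mu\Bigr)\dd m_k(\omega)\ge0
  \end{equation}
  for all $\varphi\ge0$ in $\mathcal C_0(\R^d)$ and all continuous $\FF_0$-measurable $G\ge0$. The integrand is continuous on the compact space $\Omega$. Hence \eqref{eq:closed} also holds for a weak$^*$ accumulation point $m'$ of $\frac1n\sum_{k=1}^nm_k$, and $m'$ is $\sigma$-invariant because $m_{k+1}=\sigma_*m_k$.

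  By approximation, \eqref{eq:closed} extends to bounded $\FF_0$-measurable $G\ge0$. Every $\sigma$-invariant set $A$ belongs to $\FF_0$ up to an $m'$-null set: approximate $A$ by a set depending on finitely many coordinates, and shift these coordinates into the past. We may therefore replace $G$ by $G\mathbf 1_A$. It follows that, for each pair $(G,\varphi)$, almost every ergodic component of $m'$ satisfies \eqref{eq:closed}. By separability, some ergodic component $m$ satisfies it for all pairs. For this $m$, conditioning on $\FF_0$ gives $\int\varphi\dd\lambda^\omega\ge C^{-1}\int\varphi\dd h^\omega_*\mu$ almost surely for each $\varphi$. Taking a countable dense set of $\varphi$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
  Take $m$ from Lemma \ref{lem:model} and $P$ from Proposition \ref{prop:stationary}. Fix one $\omega$ for which both conclusions hold, and put $h=h^\omega$. By Lemma \ref{lem:distortion}, $h$ is conformal on $V$. Since $\lambda^\omega$ generates $P$ and $h_*\mu\ll\lambda^\omega$, Lemma \ref{lem:transfer}\eqref{it:ac} shows that $h_*\mu$ generates $P$. The second claim follows from Lemma \ref{lem:transfer}\eqref{it:diffeo}, applied to $h_*\mu$ and $g=h^{-1}$.
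\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $h\in\HH$ be the map just chosen. If $d=1$, then $h'$ has constant sign on the interval $V$. If $\Phi$ consists of similarities, then so does $\HH$. In both cases $O_x$ equals a fixed orthogonal matrix $O$ for all $x\in V$. By Theorem \ref{thm:general}\eqref{it:two}, $\mu$ generates the ergodic fractal distribution $(O^{-1})_*P$ at $\mu$-almost every point.
\end{proof}

\end{document}
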